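\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ee}{\mathrm e}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{\textbf{Necessary and sufficient conditions for Turing instability in periodic reaction--diffusion systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when diffusion destabilizes a spatially homogeneous periodic solution of a time-periodic reaction--diffusion system. We first prove that two-species kinetics can be destabilized by some periodic diffusion if and only if a cyclic product of entries of the kinetic evolution matrix exceeds one in modulus, and we give the counterpart for any number of species. We then extend the Riccati criterion of Liang and Zhao to a necessary and sufficient condition for the instability of an arbitrary mode, with no sign condition on the interaction and no ordering of the diffusion rates. For predator--prey systems, their criterion detects exactly the nonresonant modes, and we characterize the kinetics for which no other mode can be unstable. For Lotka--Volterra systems, where it detects nothing, we obtain an optimal stability bound and determine all possible sets of unstable modes.
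\end{abstract}

\section{Introduction}

Turing \cite{Turing} discovered that diffusion can destabilize a state which is stable for the kinetics. For equilibria of autonomous systems the question is algebraic \cite{CH}. With two species, some choice of diffusion rates is destabilizing exactly when a diagonal entry of the Jacobian is positive, and the unstable modes then fill one interval. Conditions on principal submatrices for larger systems were given in \cite{Cross,SMM,WL,VC}. Ofir and Margaliot \cite{OM} recently identified the norms in which contraction survives every diagonal damping.

Much less is known in a periodic environment. Oscillating coefficients were studied by Timm and Okubo \cite{TO} and by Sherratt \cite{Sherratt}. Gourley et al.\ \cite{GBCB} showed that small oscillations of the diffusion rates stabilize a marginally stable equilibrium. Dancer \cite{Dancer} found a Turing instability in a periodic Lotka--Volterra system, and Van Gorder \cite{VG} gave pointwise sufficient conditions. The closest work to this one is that of Liang and Zhao \cite{LZ}, who considered two-species predator--prey systems in which $d_2(t)-d_1(t)$ never vanishes. They showed that an associated Riccati equation has a positive periodic solution precisely when the modal parameter satisfies $\alpha\ge\alpha_*$. Their main result \cite[Theorem~4.2]{LZ} is that Turing instability occurs if a growth integral $I_-(\alpha)$ is positive for such an $\alpha$. This condition is sufficient only, and it says nothing about $\alpha<\alpha_*$ or about diffusion rates that cross.

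Our aim is to replace it by conditions that are both necessary and sufficient. Let $\Phi(t,s)$ be the evolution matrix of the linearized kinetics and $\omega$ the period. We first show (Theorem~\ref{thm:chain}) that a two-species system is Turing unstable for some $\omega$-periodic diffusion if and only if
\[
\prod_{j=1}^n\bigl|\Phi_{i_ji_{j-1}}(t_j,t_{j-1})\bigr|>1
\]
for some times $t_0<\dots<t_n=t_0+\omega$ and indices $i_0,\dots,i_n=i_0$. An analogue holds for any number of species if the period of the diffusion may be a multiple of $\omega$, and this proviso is needed from three species on. For a given diffusion, we show that the Riccati criterion becomes exact for every mode once the coordinate frame is allowed to rotate (Theorem~\ref{thm:frame}). In the predator--prey case the unstable modes split into nonresonant and resonant ones. The former make up a single interval, without any ordering of the diffusion rates, and they are the modes found in \cite{LZ} (Theorem~\ref{thm:nonres}). We determine exactly when the latter can occur, and hence when the criterion of \cite{LZ} is necessary (Theorem~\ref{thm:res} and Corollary~\ref{cor:exact}). In general it is far from necessary: any finite union of bounded open intervals away from zero is the unstable set of a Lotka--Volterra system with prescribed unequal constant diffusion rates (Theorem~\ref{thm:shape}).

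The modal reduction and the supersolution argument in a fixed frame are taken from \cite{LZ}. Polar angles and winding numbers are classical tools for Hill's equation \cite{MW}. Isolating a subsystem by large diffusion is standard in the autonomous theory \cite{Cross,SMM,VC}, and the reduction of multi-affine functions to vertices is familiar in robust control \cite{ZD}. Two questions are left open. For \emph{constant} diffusion the product condition above is necessary, but we do not give a criterion in terms of $\Phi$ alone. For a given diffusion we do not decide nonlinear stability when a mode has a multiplier of modulus exactly one.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:occ} characterizes the kinetics that can be destabilized. Section~\ref{sec:crit} develops the Riccati criteria and specializes them to autonomous kinetics, and Section~\ref{sec:app} treats the periodic Lotka--Volterra and Segel--Jackson models.

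\section{Preliminaries}\label{sec:pre}

On a bounded connected smooth domain $\Omega$, consider the $m$-species system
\begin{equation}\label{pde}
\partial_tu=D(t)\Delta u+F(t,u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
A \emph{diffusion matrix} is a matrix $D=\diag(d_1,\dots,d_m)$ with positive H\"older continuous entries. It is $\omega$-periodic unless stated otherwise, and $d_*:=\min_{i,t}d_i(t)$. We use the hypotheses of \cite{LZ}.
\begin{itemize}
\item[(A1)] $F$ is $C^1$ and $\omega$-periodic in $t$, $D_uF$ is locally Lipschitz, and $u^*$ is an $\omega$-periodic solution of the kinetic system $u'=F(t,u)$.
\item[(A2)] $u^*$ is stable for the kinetic system.
\end{itemize}
Stability is orbital for autonomous kinetics and in the sense of Lyapunov otherwise. A \emph{Turing instability} occurs if (A2) holds and $u^*$ is unstable for \eqref{pde} in the supremum norm.

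Put $A(t):=D_uF(t,u^*(t))$, and let $\Phi(t,s)$ be the evolution matrix of $u'=A(t)u$. A \emph{damping} is a continuous diagonal matrix $S(t)$ with nonnegative entries, and $\Phi_S(t,s)$ is the evolution matrix of $u'=(A-S)u$. The mode with parameter $\alpha$ obeys
\begin{equation}\label{mode}
u'=(A(t)-\alpha D(t))u .
\end{equation}
Let $T_\alpha$ be its monodromy matrix, let $\rho$ denote the spectral radius, and set
\[
\U(D):=\{\alpha>0:\rho(T_\alpha)>1\}.
\]
Hypothesis (A2) implies $\rho(T_0)\le1$. Differentiating $|u|^2$ gives
\begin{equation}\label{energy}
\|T_\alpha\|\le\exp\Bigl(\int_0^\omega\|A\|-d_*\omega\operatorname{Re}\alpha\Bigr),\qquad \operatorname{Re}\alpha\ge0 .
\end{equation}
We write $\bar f$ for the mean of a periodic function, $\mathbf e_i$ for the coordinate vectors, and $0=\lambda_0<\lambda_1\le\cdots$ for the Neumann eigenvalues of $-\Delta$. The next lemma is the principle of linearized stability \cite{Henry}, in the form given in \cite[Lemmas~2.1, 2.2 and proof of Theorem~3.1]{LZ}.

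\begin{lemma}\label{lem:lin}
Suppose (A1).
\begin{enumerate}
\item[(i)] If (A2) holds and $\alpha\in\U(D)$, then a Turing instability occurs on a dilation of $\Omega$, and on $\Omega$ itself if $\alpha=\lambda_n$ for some $n$.
\item[(ii)] If $\rho(T_{\lambda_n})<1$ for all $n\ge0$, then $u^*$ is asymptotically stable for \eqref{pde}.
\end{enumerate}
\end{lemma}

For a real $2\times2$ matrix $T$ with $0\le\det T\le1$, the characteristic polynomial shows that
\begin{equation}\label{jury}
\rho(T)\le1\iff|\tr T|\le1+\det T .
\end{equation}
Moreover, $\rho(T)<1$ if $\det T<1$ and $|\tr T|<1+\det T$.

\begin{lemma}\label{lem:two}
Suppose (A1), (A2) and $m=2$. For $\alpha\in\U(D)$, the matrix $T_\alpha$ has one simple real eigenvalue outside the unit circle and one inside. The set $\U(D)$ is a finite union of bounded open intervals, and it is bounded away from zero if $\rho(T_0)<1$.
\end{lemma}

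\begin{proof}
Liouville's formula gives $0<\det T_\alpha<\det T_0\le1$ for $\alpha>0$, which proves the first claim. The entire functions $\tr T_\alpha\pm(1+\det T_\alpha)$ tend to $\pm1$ as $\alpha\to+\infty$ by \eqref{energy}, so they have finitely many zeros in $[0,\infty)$. The rest follows from \eqref{jury} and continuity at $\alpha=0$.
\end{proof}

We call the Floquet solution belonging to the larger eigenvalue \emph{dominant}. Our constructions use short pulses.

\begin{lemma}\label{lem:pulse}
Let $B$ be a continuous, possibly complex, matrix with evolution matrix $\Psi$, and let $s<t_1<\dots<t_n\le t$. Let $K_j^\varepsilon$ be continuous and supported in $[t_j-\varepsilon,t_j]$, with $\int\|K_j^\varepsilon\|\le C$. Suppose that the evolution matrix of $u'=K_j^\varepsilon u$ across this interval is a fixed matrix $E_j$. Then the evolution matrix of $B+\sum_jK_j^\varepsilon+O(\varepsilon)$ from $s$ to $t$ is
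\[
\Psi(t,t_n)E_n\Psi(t_n,t_{n-1})\cdots E_1\Psi(t_1,s)+O(\varepsilon),
\]
uniformly for bounded $B$ and $C$.
\end{lemma}

\begin{proof}
Deleting $B$ on the $n$ short intervals, and deleting the $O(\varepsilon)$ term, changes the coefficient by $O(\varepsilon)$ in $L^1$. By Gronwall's inequality it changes the evolution matrix by $O(\varepsilon)$.
\end{proof}

\section{Occurrence and nonoccurrence of Turing instability}\label{sec:occ}

In this section we decide which kinetics can be destabilized at all.

\begin{definition}
A \emph{word} from $s$ to $t$, of length $t-s$, is a product
\[
W=P_n\Phi(t_n,t_{n-1})\cdots P_1\Phi(t_1,t_0),\qquad s=t_0<\dots<t_n=t,
\]
in which each $P_j$ is diagonal with entries in $\{0,1\}$. For $m=2$, a \emph{chain} consists of times $t_0<\dots<t_n=t_0+\omega$ and indices $i_0,\dots,i_n\in\{1,2\}$ with $i_n=i_0$. Its \emph{factors} are the entries $\Phi_{i_ji_{j-1}}(t_j,t_{j-1})$, and its \emph{value} is the modulus of their product.
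\end{definition}

The value of a chain is the spectral radius of the word with $P_j=\mathbf e_{i_j}\mathbf e_{i_j}^{T}$. The next two lemmas compare words with dampings.

\begin{lemma}\label{lem:vertex}
Let $\ell(M)$ be a real linear combination of the entries of $M$ and of $\det M$. For every damping $S$,
\[
\ell(\Phi_S(t,s))\le\sup\{\ell(W):W\text{ is a word from $s$ to $t$}\}.
\]
If $S_{11}\equiv0$, only words with $(P_j)_{11}=1$ for all $j$ are needed.
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $n$ steps of length $h$, and put $\Sigma_j:=\exp(-\int_{t_{j-1}}^{t_j}S)$. Both $\Phi_S(t_j,t_{j-1})$ and $\Sigma_j\Phi(t_j,t_{j-1})$ equal $I+\int_{t_{j-1}}^{t_j}(A-S)+O(h^2)$. Hence
\[
\Phi_S(t,s)=\Sigma_n\Phi(t_n,t_{n-1})\cdots\Sigma_1\Phi(t_1,t_0)+O(h).
\]
The value of $\ell$ at this product is affine in each diagonal entry of each $\Sigma_j$ separately, and these entries lie in $[0,1]$. We can therefore move them one at a time to $0$ or $1$ without decreasing $\ell$, leaving alone those that already equal $1$. Now let $h\to0$.
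\end{proof}

\begin{lemma}\label{lem:approx}
Let $W$ be a word of length $l\omega$, $l\in\mathbb N$. There are smooth $l\omega$-periodic diffusion matrices $D_N$ such that $\Phi_{D_N}(t_n,t_0)\to W$ and
\[
\Phi_{D_N}(t,t_0)\to\Phi(t,t_j)P_j\Phi(t_j,t_{j-1})\cdots P_1\Phi(t_1,t_0)\qquad(t_j<t<t_{j+1}).
\]
If $m=2$ and $(P_j)_{11}=1$ for all $j$, then $D_N$ can be chosen with $d_1<d_2$.
\end{lemma}

\begin{proof}
Let $\chi_\varepsilon\ge0$ be smooth, with support in $(-\varepsilon,0)$ and integral one. Extend
\[
\varepsilon\diag(1,\dots,m)+N\sum_j\chi_\varepsilon(t-t_j)(I-P_j)
\]
periodically from $[t_0,t_n]$. Lemma~\ref{lem:pulse} applies with $E_j=\ee^{-N(I-P_j)}$, and $E_j\to P_j$ as $N\to\infty$. Choose $\varepsilon=\varepsilon(N)$ sufficiently small.
\end{proof}

\begin{theorem}\label{thm:chain}
Suppose (A1) and (A2).
\begin{enumerate}
\item[(i)] Let $m=2$. There is an $\omega$-periodic $D$ with $\U(D)\ne\emptyset$ if and only if some chain has value greater than one. There is such a $D$ with $d_1<d_2$ if and only if some chain with all indices equal to $1$ has value greater than one.
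\item[(ii)] Let $m$ be arbitrary. There is a $D$ whose period is a multiple of $\omega$ with $\U(D)\ne\emptyset$ if and only if $\rho(W)>1$ for some word whose length is a multiple of $\omega$.
\end{enumerate}
In each case, if the condition holds, then a Turing instability occurs on the given domain $\Omega$ for a smooth $D$ of the stated class. If it fails and $\rho(T_0)<1$, then $u^*$ is asymptotically stable for every $D$ of that class and every $\Omega$.
\end{theorem}

\begin{proof}
If $\rho(W)>1$, then Lemma~\ref{lem:approx} gives $1\in\U(D_N)$ for large $N$. By Lemma~\ref{lem:lin}(i), the matrix $D_N/\lambda_1$ produces a Turing instability on $\Omega$. This proves sufficiency in all cases.

Let $m=2$, and suppose that every chain has value at most one. Consider a word $W$ from $0$ to $\omega$. If every $P_j=I$, then $W=T_0$, and if some $P_j=0$, then $W=0$. Otherwise, deleting the identity projections and permuting the product cyclically shows that $\rho(W)$ is the value of a chain. Thus $\rho(W)\le1$ in all cases, and $\pm\tr W-\det W\le1$ by \eqref{jury}. By Lemma~\ref{lem:vertex} the same inequalities hold for $\Phi_S(\omega,0)$, whose determinant lies in $(0,1]$. Hence $\rho(\Phi_S(\omega,0))\le1$, and $S=\alpha D$ gives $\U(D)=\emptyset$. If $d_1<d_2$, take $S=\alpha(D-d_1I)$ instead. Then $T_\alpha=\ee^{-\alpha\bar d_1\omega}\Phi_S(\omega,0)$, and only chains with all indices $1$ appear.

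Now let $m$ be arbitrary, and suppose that $\rho(W)\le1$ for all words whose length is a multiple of $\omega$. Let $D$ have period $l\omega$, and let $\mu_1,\dots,\mu_m$ be the eigenvalues of $T_\alpha$. Lemma~\ref{lem:vertex} on $[0,nl\omega]$ gives $|\tr T_\alpha^n|\le m$ for every $n$. So $\sum_{n\ge1}z^n\tr T_\alpha^n=\sum_i\mu_iz/(1-\mu_iz)$ has no pole in $|z|<1$, and $\rho(T_\alpha)\le1$.

Finally, when the condition fails, apply what has been proved to $D-\frac12d_*I$, which belongs to the same class. This gives $\rho(T_\alpha)<1$ for all $\alpha>0$, and Lemma~\ref{lem:lin}(ii) applies.
\end{proof}

For three or more species, words of length $\omega$ do not decide the question for $\omega$-periodic diffusion.

\begin{example}
Let $u=(x,y,z)$ and $\omega=4$. On four consecutive unit intervals, let $A$ be a fixed smooth bump of integral one times a constant matrix, producing in turn:
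\begin{enumerate}
\item[(a)] the shear $z\mapsto z+x$;
\item[(b)] the rotation of $(x,y)$ through $\pi/4$;
\item[(c)] the shear $y\mapsto y+\sqrt2\,\varepsilon z$;
\item[(d)] the rotation of $(x,y)$ through $\pi/4$, together with $z\mapsto\sigma z$, where $\sigma=3/4$.
\end{enumerate}
The monodromy matrix has characteristic polynomial $(\mu^2+1)(\mu-\sigma)+\varepsilon\mu(\mu+1)$. As $\varepsilon\to0^+$, its spectral radius is
\[
1+\frac{1+\sigma}{2(1+\sigma^2)}\,\varepsilon+O(\varepsilon^2).
\]
This equals $1+0.56\varepsilon+O(\varepsilon^2)$. A damping of $z$ in (d) that lowers $\sigma$ to $1/2$ raises it to $1+0.6\varepsilon+O(\varepsilon^2)$.

Consider a word of length $4$ with a nontrivial projection. If only $z$ is ever removed, its spectrum is obtained by putting $\sigma=0$ and replacing $\varepsilon$ by $\theta\varepsilon$ for some $\theta\in[0,1]$. Thus $\rho\le\sqrt{1+\varepsilon}$.

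Suppose instead that $x$ or $y$ is removed. At $\varepsilon=0$ the word is block triangular. Its eigenvalues are $0$, a number in $\{0,3/4\}$, and a number $\mu_0$ whose modulus is zero or the value of a chain for a planar rotation of total angle $\pi/2$. If $|\mu_0|\le0.9$, then $\rho<1$ for small $\varepsilon$, uniformly in the word. If $|\mu_0|>0.9$, the chain has a single index $i$, since two changes of index contribute at most $\sin\varphi\sin\varphi'\le1/2$. Then $\mu_0\le\cos\delta$, where $\delta$ is the largest angle between successive projections of the chain. Start the word just after one of these projections, and let $(m_{jk})$ be its matrix on the span of $\mathbf e_i,\mathbf e_3$, which contains its range. If $i=1$, what (c) adds to $y$ survives the next such projection only with a factor at most $\sin\delta$. If $i=2$, then $x=O(\delta)$, and hence $z=O(\delta)$, along the trajectory of $\mathbf e_2$. In both cases
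\[
m_{11}=\mu_0+O(\varepsilon\delta),\qquad m_{12}m_{21}=O(\varepsilon\delta),\qquad|m_{22}|\le\tfrac34+O(\varepsilon).
\]
Therefore $\rho\le1-\delta^2/3+O(\varepsilon\delta)\le1+O(\varepsilon^2)$.

Now fix a small $\varepsilon$ and subtract $\frac14\log(1+0.58\varepsilon)I$ from $A$. All words of length $4$ then have spectral radius less than one. Yet the above damping, plus a small positive multiple of $I$, is a destabilizing $4$-periodic diffusion matrix. Adding decoupled stable species covers every $m\ge3$.
\end{example}

\section{Criteria for Turing instability}\label{sec:crit}

From now on $m=2$, and we write $u=(x,y)$ and
\[
A(t)=\begin{pmatrix}a(t)&-b(t)\\c(t)&e(t)\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]

\subsection{A class of Riccati equations}

No sign condition on $b,c$ is imposed in this subsection. A \emph{frame} is a function $\vartheta\in C^1(\mathbb R)$ with $\vartheta(t+\omega)=\vartheta(t)+k\pi$ for some $k\in\mathbb Z$. The substitution $u=\ee^{\vartheta J}(X,Y)^T$ turns \eqref{mode} into the system with the $\omega$-periodic matrix
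\[
\begin{pmatrix}p&-\beta\\\gamma&r\end{pmatrix}:=\ee^{-\vartheta J}(A-\alpha D)\ee^{\vartheta J}-\vartheta'J .
\]
The slope $Z=Y/X$ satisfies
\begin{equation}\label{ric}
Z'=\gamma+(r-p)Z+\beta Z^2 .
\end{equation}
We call $(\vartheta,Z)$ an \emph{admissible pair} for $\alpha$ if $Z\in C^1(\mathbb R)$ is $\omega$-periodic and
\begin{equation}\label{adm}
\gamma\ge0,\qquad Z\ge0,\qquad Z'\ge\gamma+(r-p)Z+\beta Z^2 .
\end{equation}
Its growth integral is
\[
I_\alpha[\vartheta,Z]:=\int_0^\omega(p-\beta^+Z)\,\mathrm dt,\qquad\beta^+:=\max\{\beta,0\}.
\]

\begin{theorem}\label{thm:frame}
Suppose (A1) and (A2), and let $D$ be any diffusion matrix. For $\alpha\ge0$, every admissible pair satisfies $I_\alpha[\vartheta,Z]\le\log\rho(T_\alpha)$. For $\alpha\in\U(D)$, equality is attained. In particular,
\[
\alpha\in\U(D)\iff I_\alpha[\vartheta,Z]>0\ \text{ for some admissible pair}.
\]
Such a pair can be chosen so that the inequalities \eqref{adm} are strict and $\vartheta-k\pi t/\omega$ and $Z$ are trigonometric polynomials.
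\end{theorem}

\begin{proof}
For an admissible pair, $0$ is a subsolution of \eqref{ric} and $Z$ is a supersolution. The period map therefore sends $[0,Z(0)]$ into itself, and there is a periodic solution $Z_0$ with $0\le Z_0\le Z$. The function
\begin{equation}\label{floq}
u(t)=\exp\Bigl(\int_0^t(p-\beta Z_0)\Bigr)\,\ee^{\vartheta(t)J}(1,Z_0(t))^T
\end{equation}
is a Floquet solution of \eqref{mode} with multiplier $(-1)^k\exp\int_0^\omega(p-\beta Z_0)$. Since $\beta Z_0\le\beta^+Z$, the inequality follows.

Let $\alpha\in\U(D)$, and take for $\vartheta$ the polar angle of the dominant solution. Then $\gamma\equiv0$ and $\int_0^\omega p=\log\rho(T_\alpha)$, so the pair $(\vartheta,0)$ gives equality.

In this frame $\int_0^\omega(r-p)=\log\det T_\alpha-2\log\rho(T_\alpha)<0$. Hence $w'=(r-p)w+1$ has a positive periodic solution. In any frame, $\gamma=f(t,\vartheta)-\vartheta'$, where $f$ is the $(2,1)$ entry of $\ee^{-\vartheta J}(A-\alpha D)\ee^{\vartheta J}$, and $\partial_\vartheta f=r-p$. Thus the frame $\vartheta-\varepsilon w$ has $\gamma=\varepsilon+O(\varepsilon^2)$, while $p,r,\beta$ change by $O(\varepsilon)$. The function $Z=2\varepsilon w$ satisfies $Z'-(r-p)Z-\beta Z^2=2\varepsilon+O(\varepsilon^2)$. For small $\varepsilon$, all inequalities \eqref{adm} are strict and the growth integral is positive. These properties persist under $C^1$ approximation.
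\end{proof}

By Lemma~\ref{lem:lin}, a pair with positive growth integral yields a Turing instability on a dilation of $\Omega$, and on $\Omega$ if $\alpha=\lambda_n$. Conversely, if $\rho(T_0)<1$ and a Turing instability occurs on $\Omega$, then either such a pair exists for some $\lambda_n$, or $\rho(T_{\lambda_n})=1$ for some $n$.

\subsection{Turing instability conditions}

We turn to predator--prey systems, that is, $b(t)>0$ and $c(t)>0$. The opposite sign pattern reduces to this one by $y\mapsto-y$.

Let $S$ be a periodic damping and $u$ a real Floquet solution of $u'=(A-S)u$. Its polar angle has positive derivative at every multiple of $\pi/2$. The angle therefore increases by $k\pi$ over a period, where the integer $k\ge0$ is the \emph{winding number}. If $k=0$, then $u$ stays in an open quadrant. If $k\ge1$, it crosses the axes exactly $2k$ times per period. We call $\alpha\in\U(D)$ \emph{nonresonant} if the dominant solution has $k=0$, and \emph{resonant} otherwise. Accordingly, $\U(D)=\U_0(D)\cup\U_r(D)$.

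\begin{theorem}\label{thm:nonres}
Suppose (A1), (A2) and $b,c>0$, and let $D$ be any diffusion matrix.
\begin{enumerate}
\item[(i)] $\alpha\in\U_0(D)$ if and only if $I_\alpha[\vartheta,Z]>0$ for an admissible pair with $\vartheta\equiv0$ or $\vartheta\equiv\pi/2$. The first case requires $\bar a>0$. The second requires $\bar e>0$ and is impossible if $d_1\le d_2$.
\item[(ii)] $\U_0(D)$ is empty or a single open interval.
\item[(iii)] With $q:=\sqrt{bc}$, every $\alpha\in\U_0(D)$ satisfies
$(\bar a-\alpha\bar d_1)(\bar e-\alpha\bar d_2)+\bar q^{\,2}<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the frames $0$ and $\pi/2$, the quadruple $(p,\beta,\gamma,r)$ equals, respectively,
\[
(a-\alpha d_1,\,b,\,c,\,e-\alpha d_2)\qquad\text{and}\qquad(e-\alpha d_2,\,c,\,b,\,a-\alpha d_1).
\]
As $\gamma>0$, a nonnegative periodic supersolution has no zero. So the solution \eqref{floq} avoids the axes, and it is dominant if $I_\alpha>0$. Conversely, a dominant solution in an open quadrant gives the positive periodic solution $y/x$ in the first frame or $-x/y$ in the second, with $I_\alpha=\log\rho(T_\alpha)$. The conditions on $\bar a$ and $\bar e$ follow from $I_\alpha<\int_0^\omega p$. If $d_1\le d_2$ and $\vartheta\equiv\pi/2$, lowering $\alpha$ to $0$ preserves \eqref{adm} and increases $I_\alpha$. Theorem~\ref{thm:frame} would then give $\rho(T_0)>1$. This proves (i).

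Since $\det T_0\le1$, we have $\bar a+\bar e\le0$, so at most one of the two frames can occur. Write $Z=\ee^z$ in that frame. The conditions become
\[
z'\ge\gamma\ee^{-z}+\beta\ee^z+r-p,\qquad\int_0^\omega(p-\beta\ee^z)>0 .
\]
Here $p,r$ are affine in $\alpha$, and $\beta,\gamma$ are positive and independent of $\alpha$. These conditions define a convex set of pairs $(\alpha,z)$, so $\U_0(D)$ is an interval. It is open because the dominant solution depends continuously on $\alpha\in\U(D)$, which makes the winding number locally constant. This proves (ii).

For (iii), let $Z_0$ be the slope of the dominant solution, and put $I=\log\rho(T_\alpha)$, $P=\int_0^\omega p$ and $R=\int_0^\omega r$. Then $\int_0^\omega\beta Z_0=P-I$. Dividing \eqref{ric} by $Z_0$ and integrating gives $\int_0^\omega\gamma/Z_0=I-R$. Since $I>0>P+R$, the Cauchy--Schwarz inequality yields
\[
(\omega\bar q)^2\le(P-I)(I-R)=-PR+I(P+R)-I^2<-PR .\qedhere
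\]
\end{proof}

\begin{remark}\label{rem:LZ}
After $y\mapsto-y$, the Riccati variable of \cite{LZ} is $\sqrt{b/c}\,Z$ in the frame $\vartheta\equiv0$. When $d_1<d_2$, their condition ``$\alpha\ge\alpha_*$ and $I_-(\alpha)>0$'' says that the smallest positive periodic solution has a positive growth integral. By (i), it holds exactly for $\alpha\in\U_0(D)$. Their case $d_1>d_2$ is the frame $\pi/2$. Thus Theorem~\ref{thm:nonres} contains \cite[Theorem~4.2]{LZ}, and it needs neither the ordering of $d_1,d_2$ nor differentiability of the coefficients.
\end{remark}

It remains to decide when resonant modes exist. For $s\le t$, define
\[
G_1(s,t):=\max_{s\le\tau\le t}\ee^{\int_s^\tau a}|\Phi_{21}(t,\tau)|,\qquad
G_2(s,t):=\max_{s\le\tau\le t}\ee^{\int_s^\tau e}|\Phi_{12}(t,\tau)| .
\]
For $k\ge1$, let
\[
\Gamma_k:=\max_{t_0\le\dots\le t_{2k}=t_0+\omega}\ \prod_{j=1}^kG_1(t_{2j-2},t_{2j-1})\,G_2(t_{2j-1},t_{2j}).
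\]
We also put
\[
L:=\int_0^\omega b\,\int_0^\omega c,\qquad H:=\int_0^\omega\max\{a,e\}.
\]

\begin{lemma}\label{lem:quad}
Suppose $b,c>0$. Let $S$ be a periodic damping, and let $u$ be a real Floquet solution of $u'=(A-S)u$ with multiplier $\mu$ and winding number $k\ge1$. Then
\[
|\mu|\le\Gamma_k\qquad\text{and}\qquad|\mu|\le\ee^H(L/k^2)^k .
\]
\end{lemma}

\begin{proof}
Suppose that $u$ crosses the first quadrant during $[s,t]$, so that $y(s)=0=x(t)$. There $x'\le ax$ and $y'\le cx+ey$. Hence
\begin{equation}\label{cross1}
x(\tau)\le\ee^{\int_s^\tau a}x(s),\qquad y(t)\le x(s)\,\ee^{\int_s^t\max\{a,e\}}\int_s^tc .
\end{equation}
Next, the row $(\xi,\eta)(\tau):=(\Phi_{21},\Phi_{22})(t,\tau)$ solves $(\xi,\eta)'=-(\xi,\eta)A$ and equals $(0,1)$ at $\tau=t$. Let $\tau_0$ be the last zero of $\eta$ in $[s,t]$, or $\tau_0=s$ if there is none. On $[\tau_0,t]$ we have $\eta\ge0$, and also $\xi\ge0$ because $\xi'=-a\xi-c\eta$. On this interval, therefore,
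\[
(\xi x+\eta y)'=-S_{11}\xi x-S_{22}\eta y\le0 .
\]
Since $\eta(\tau_0)y(\tau_0)=0$, we obtain
\begin{equation}\label{cross2}
y(t)\le\Phi_{21}(t,\tau_0)x(\tau_0)\le G_1(s,t)x(s).
\end{equation}
The substitution $(x,y)\mapsto(y,-x)$ interchanges $a$ with $e$ and $b$ with $c$, and gives the corresponding bounds in the second quadrant. The other two quadrants follow by $u\mapsto-u$.

Multiplying \eqref{cross2} over the $2k$ crossings in one period gives $|\mu|\le\Gamma_k$. Multiplying \eqref{cross1} gives $\ee^H$ times $k$ integrals of $c$ over disjoint intervals and $k$ integrals of $b$ over disjoint intervals. The arithmetic--geometric mean inequality gives the second bound.
\end{proof}

A chain is called \emph{resonant} if it contains both indices or has a negative factor.

\begin{theorem}\label{thm:res}
Suppose (A1), (A2) and $b,c>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\U_r(D)\ne\emptyset$ for some $\omega$-periodic diffusion matrix $D$;
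\item[(ii)] $\Gamma_k>1$ for one of the finitely many $k\ge1$ with $\ee^H(L/k^2)^k>1$;
\item[(iii)] some resonant chain has value greater than one.
\end{enumerate}
Moreover, (i) holds with $d_1<d_2$ if and only if (iii) holds with all indices equal to $1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:quad} shows that (i) implies (ii). Since $\Phi_{ii}(t+h,t)=1+\int_t^{t+h}A_{ii}+O(h^2)$, the exponentials in $G_1$ and $G_2$ are limits of products of diagonal entries over fine partitions. Thus a positive $\Gamma_k$ is a limit of values of chains containing both indices. Hence $\Gamma_k>1$ implies (iii).

Assume (iii). Let $\kappa_j$ be the product of the first $j$ factors, with $\kappa_0=1$, and take $D_N$ from Lemma~\ref{lem:approx}. The word of the chain has rank one, and $\mathbf e_{i_0}$ is an eigenvector with eigenvalue $\kappa_n$, where $|\kappa_n|>1$. Hence $1\in\U(D_N)$ for large $N$. The suitably normalized dominant solutions converge to
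\[
v(t)=\kappa_j\Phi(t,t_j)\mathbf e_{i_j},\qquad t_j<t<t_{j+1}.
\]
If infinitely many of them had winding number zero, $v$ would stay in one closed quadrant. Just after $t_j$, the product $v_1v_2$ is positive if $i_j=1$ and negative if $i_j=2$. So all indices would equal the same $i$. The numbers $\kappa_0,\dots,\kappa_n$, being one-sided limits of $v_i$, would then have the same sign, and all factors would be positive. This contradicts resonance of the chain and proves (i). If all indices are $1$, then $D_N$ can be chosen with $d_1<d_2$.

Finally, let $d_1<d_2$ and $\alpha\in\U_r(D)$, and put $S=\alpha(D-d_1I)$. Multiplying the dominant solution by $\exp(\alpha\int_0^td_1)$ gives a Floquet solution $(x,y)$ for $A-S$ with the same winding number $k\ge1$ and a multiplier of larger modulus. Let $s_0<\dots<s_k=s_0+\omega$ be consecutive zeros of $y$. The numbers
\[
(\Phi_S)_{11}(s_j,s_{j-1})=x(s_j)/x(s_{j-1})
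\]
are negative, and their product has modulus greater than one. Apply Lemma~\ref{lem:vertex} on each $[s_{j-1},s_j]$ with $\ell(W)=-W_{11}$. It gives a partition of that interval for which the product of the entries $\Phi_{11}$ is negative, with modulus at least $|x(s_j)/x(s_{j-1})|$ up to an arbitrarily small error. Joining these partitions gives a resonant chain with all indices $1$ and value greater than one.
\end{proof}

Combining Theorems~\ref{thm:nonres} and \ref{thm:res} with Remark~\ref{rem:LZ}, we obtain the exact range of validity of the criterion in fixed frames.

\begin{corollary}\label{cor:exact}
Suppose (A1), (A2) and $b,c>0$.
\begin{enumerate}
\item[(i)] The criterion in Theorem~\ref{thm:nonres}(i) detects every unstable mode for every $D$ if and only if $\Gamma_k\le1$ for all $k\ge1$.
\item[(ii)] The criterion in \cite[Theorem~4.2(i)]{LZ} detects every unstable mode for every $D$ with $d_1<d_2$ if and only if every partition of a period with a negative factor $\Phi_{11}(t_j,t_{j-1})$ satisfies $\prod_j|\Phi_{11}(t_j,t_{j-1})|\le1$.
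\end{enumerate}
Both conditions hold if $L\le\min\{1,\ee^{-H}\}$.
\end{corollary}

\subsection{Revisiting autonomous systems}

Let $A$ be constant, with $b,c>0$, $a+e<0$ and $ae+bc>0$. If $a>0$, the chains with all indices $1$ and fine partitions have values close to $\ee^{a\omega}>1$, and similarly if $e>0$. If $a,e\le0$, neither the flow nor a projection increases $cx^2+by^2$, so no chain has value greater than one. Theorem~\ref{thm:chain} thus reduces to Turing's condition $\max\{a,e\}>0$.

Corollary~\ref{cor:exact}(ii) becomes an explicit bound on the period of the diffusion. Suppose $a>0$, and set
\[
\omega_*:=\frac{\pi(a-e)}{a\sqrt{4bc-(a-e)^2}}\quad\text{if }4bc>(a-e)^2,\qquad\omega_*:=\infty\quad\text{otherwise}.
\]

\begin{proposition}
There is an $\omega$-periodic $D$ with $d_1<d_2$ and $\U_r(D)\ne\emptyset$ if and only if $\omega>\omega_*$. If $\omega\le\omega_*$ and $d_1<d_2$, then $\U(D)$ is empty or an interval, and $\U(D)\subset\U(\bar D)$.
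\end{proposition}

\begin{proof}
Let $h(t):=\ee^{-at}\Phi_{11}(t,0)$. Then $h(0)=1$, $h(\infty)=0$ and $h'=-b\ee^{-at}\Phi_{21}(t,0)$. A chain with all indices $1$ has value $\ee^{a\omega}\prod_j|h(t_j-t_{j-1})|$.

If $4bc\le(a-e)^2$, the eigenvalues of $A$ are real and $\Phi_{21}(t,0)>0$ for $t>0$. Hence $h>0$, and no such chain is resonant. Otherwise, put $\nu:=\frac12\sqrt{4bc-(a-e)^2}$. Then $\Phi_{21}(t,0)=(c/\nu)\ee^{(a+e)t/2}\sin\nu t$, and the extreme values of $h$ are $h(j\pi/\nu)=(-\ee^{-a\omega_*})^j$. So $-\ee^{-a\omega_*}\le h\le1$, and a resonant chain with all indices $1$ has value at most $\ee^{a(\omega-\omega_*)}$. If $\omega>\omega_*$, then $\omega>\pi/\nu$ because $a-e>2a$. One step of length $\pi/\nu$, followed by a fine partition, approaches this bound. Now apply Theorem~\ref{thm:res} and Theorem~\ref{thm:nonres}(ii),(iii). The inequality in (iii) reads $\det(A-\alpha\bar D)<0$.
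\end{proof}

Thus, for $\omega\le\omega_*$, oscillations of ordered diffusion rates never enlarge the unstable set, whatever their amplitude. This complements the small-amplitude result in \cite{GBCB}.

\section{Applications}\label{sec:app}

In the first of the two models below every unstable mode is resonant. In the second, none is.

\subsection{The periodic Lotka--Volterra model}

Consider, with Neumann boundary conditions,
\begin{equation}\label{LV}
\begin{cases}
u_t=d_1\Delta u+u\,(g_1(t)-a_{11}(t)u-a_{12}(t)v),\\
v_t=d_2\Delta v+v\,(g_2(t)+a_{21}(t)u-a_{22}(t)v),
\end{cases}
\end{equation}
where the reaction coefficients are smooth and $\omega$-periodic and $a_{ij}>0$. Let $(U,V)$ be a positive periodic solution of the kinetics. Dividing the perturbations by $U$ and $V$ preserves the multipliers and gives \eqref{mode} with
\[
a=-a_{11}U,\qquad b=a_{12}V,\qquad c=a_{21}U,\qquad e=-a_{22}V .
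\]
Conversely, every smooth periodic $A$ with $a,e<0<b,c$ arises in this way, with $U=V=1$, $g_1=a_{11}+a_{12}$ and $g_2=a_{22}-a_{21}$. Since $\bar a,\bar e<0$, Theorem~\ref{thm:nonres}(i) shows that $\U_0(D)$ is always empty. The criterion of \cite{LZ} therefore never applies to \eqref{LV}.

Integral criteria for the stability of the kinetics alone can be found in \cite{OR} and the references there. The next one covers all diffusions at once.

\begin{theorem}\label{thm:LV}
If
\[
\int_0^\omega a_{12}V\,\mathrm dt\int_0^\omega a_{21}U\,\mathrm dt\le1,
\]
then $(U,V)$ is asymptotically stable for \eqref{LV} for every diffusion matrix and every domain. The constant $1$ cannot be increased, even if the diffusion rates are constant and $\rho(T_0)<1$ is assumed.
\end{theorem}

\begin{proof}
Let $\mu$ be an eigenvalue of $T_\alpha$, $\alpha\ge0$. If $\mu$ is not real, then $|\mu|^2=\det T_\alpha<1$. Suppose that $\mu$ is real with winding number zero. Then either $xy>0$ and $(\log|x|)'<0$, or $xy<0$ and $(\log|y|)'<0$, so $|\mu|<1$. For positive winding number, Lemma~\ref{lem:quad} gives $|\mu|\le\ee^H<1$. Lemma~\ref{lem:lin}(ii) now applies.

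For optimality, fix $\lambda\in(1,2)$ and $0<\eta<\lambda-1$. In $[\omega-\varepsilon,\omega]$ place three successive smooth pulses of $c$, $-a$ and $b$, with integrals $1$, $-\log\eta$ and $\lambda$. Then add $\varepsilon$ to each of $-a,b,c,-e$. As $\varepsilon\to0$, we have $L\to\lambda$, and Lemma~\ref{lem:pulse} gives
\[
T_\alpha\to E\diag(\ee^{-\alpha d_1\omega},\ee^{-\alpha d_2\omega}),\qquad E=\begin{pmatrix}\eta-\lambda&-\lambda\\1&1\end{pmatrix}.
\]
Since $\det E=\eta<1$ and $-1<\tr E<0$, we have $\rho(E)<1$. For $\alpha=1$, small $d_1$ and large $d_2$, the limit has an eigenvalue close to $\eta-\lambda<-1$. Finally, $\lambda$ can be taken arbitrarily close to $1$.
\end{proof}

In contrast with Theorem~\ref{thm:nonres}(ii), the resonant set obeys no restriction beyond Lemma~\ref{lem:two}.

\begin{theorem}\label{thm:shape}
Fix $\omega>0$ and positive constants $d_1\ne d_2$. A set $\mathcal O\subset(0,\infty)$ equals $\U(D)$ for some system \eqref{LV} and some positive periodic solution with $\rho(T_0)<1$ if and only if it is a finite union of bounded open intervals and is bounded away from zero.
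\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:two}, and the empty set is covered by Theorem~\ref{thm:LV}. Let $\mathcal O$ have components $(\alpha_i^-,\alpha_i^+)$. We construct $A$ with $a=e=-1$. Then
\[
1+\det T_\alpha=\Theta(\alpha):=1+\ee^{-2\omega-\alpha(d_1+d_2)\omega}
\]
for all $b,c$, and only the trace has to be prescribed.

\emph{Step 1: the target.} Let $Q(\alpha):=-\prod_i(\alpha-\alpha_i^-)(\alpha-\alpha_i^+)$. Take $\chi\in C_c^\infty([0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\sup\mathcal O+1]$. Put $\phi:=\chi(\Theta+\kappa Q)$, with $\kappa>0$ so small that $\phi\ge0$. Then $\phi-\Theta$ has the sign of $Q$. Its zeros are simple, except for double zeros at common endpoints of two components.

Let $\mathcal X$ be the Banach space of $C^2$ functions on $[0,\infty)$ that tend to zero at infinity together with their first two derivatives. Let $\Lambda:\mathcal X\to\mathbb R^n$ list the values at the zeros of $Q$ and the first derivatives at its double zeros. There is $\delta>0$ such that $\Lambda\psi=\Lambda\phi$ and $\|\psi-\phi\|_{\mathcal X}<\delta$ imply
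\begin{equation}\label{pattern}
\{\alpha\ge0:|\psi(\alpha)|>\Theta(\alpha)\}=\mathcal O,\qquad|\psi(0)|<\Theta(0).
\end{equation}
Indeed, $\psi-\Theta$ remains strictly monotone near each simple zero and strictly convex near each double zero. Elsewhere $|\phi-\Theta|$ is bounded below, and $\phi+\Theta\ge1$ everywhere.

\emph{Step 2: exponential sums.} Let $\mathcal E$ be the span of the functions
\[
f_t(\alpha):=\ee^{-\alpha(d_2t+d_1(\omega-t))},\qquad0<t<\omega .
\]
Since $d_1\ne d_2$, a bounded functional on $\mathcal X$ that vanishes on $\mathcal E$ annihilates $\ee^{-\lambda\alpha}$ for all $\lambda$ in an interval. By analyticity in $\lambda$, it does so for all $\lambda>0$. Every function in $C_c^\infty([0,\infty))$ has the form $g(\ee^{-\alpha})$ with $g\in C^\infty([0,1])$ and $g(0)=0$, and $g$ is a $C^2$ limit of polynomials vanishing at $0$. By the Hahn--Banach theorem, the closure of $\mathcal E$ therefore contains $C_c^\infty([0,\infty))$.

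In particular, $\Lambda$ has a linear right inverse $R:\mathbb R^n\to\mathcal E$, and there is $\psi_0\in\mathcal E$ with $\Lambda\psi_0=\Lambda\phi$ and $\|\psi_0-\phi\|_{\mathcal X}<\delta/3$. Let $\mathcal B$ be a closed ball about $0$ in $\mathbb R^n$ on which $\|R\xi\|_{\mathcal X}<\delta/3$. Write
\[
\psi_\xi:=\psi_0+R\xi=\ee^{-\omega}\sum_{j=1}^Nh_j(\xi)f_{t_j},\qquad\xi\in\mathcal B,
\]
with distinct $t_j\in(0,\omega)$ and affine functions $h_j$.

\emph{Step 3: pulses.} A pulse of $b$ with integral $h>0$, and a pulse of $c$ with integral $1$, produce
\[
B_h=\begin{pmatrix}1&-h\\0&1\end{pmatrix}\qquad\text{and}\qquad C=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
We have $B_1CB_1=J$ and $J^4=I$, so $B_{-1}=CB_1J^3$. For an integer $M>\max_{j,\xi}|h_j(\xi)|$, the matrix $B_{-h_j}=B_{M-h_j}B_{-1}^M$ is thus produced by a fixed finite sequence of nonnegative pulses, whose integrals depend continuously on $\xi$. Place this sequence in $[t_j-\varepsilon,t_j]$, place the sequence for $J$ in $[\omega-\varepsilon,\omega]$, and add $\varepsilon$ to $b$ and $c$. By Lemma~\ref{lem:pulse},
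\[
T_\alpha\to\ee^{-\omega}J\begin{pmatrix}\ee^{-\alpha d_1\omega}&\sum_jh_j(\xi)f_{t_j}(\alpha)\\0&\ee^{-\alpha d_2\omega}\end{pmatrix}\qquad(\varepsilon\to0),
\]
uniformly for $\xi\in\mathcal B$ and bounded complex $\alpha$. The trace of the limit is $\psi_\xi(\alpha)$. Since $\int_0^\omega\|A\|$ stays bounded, \eqref{energy} and Cauchy's estimates show that $\tau_{\varepsilon,\xi}(\alpha):=\tr T_\alpha$ converges to $\psi_\xi$ in $\mathcal X$, uniformly in $\xi$.

\emph{Step 4: correction.} For small $\varepsilon$, the continuous map $\xi\mapsto\Lambda(\psi_\xi-\tau_{\varepsilon,\xi})$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $\xi$. Since $\Lambda\psi_\xi=\Lambda\phi+\xi$, this means $\Lambda\tau_{\varepsilon,\xi}=\Lambda\phi$. Also $\|\tau_{\varepsilon,\xi}-\phi\|_{\mathcal X}<\delta$ for small $\varepsilon$. Now \eqref{pattern} and \eqref{jury} give $\U(D)=\mathcal O$ and $\rho(T_0)<1$.
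\end{proof}

In particular, on any domain, any finite set of positive Neumann eigenvalues can be made the exact set of unstable ones, however close $d_2/d_1$ is to one.

\subsection{The periodic Segel--Jackson model}

Finally, consider the model of \cite[Section~5.2]{LZ}, now with arbitrary periodic diffusion rates:
\[
\begin{cases}
u_t=d_1(t)\Delta u+u+\frac12u^2-(1+\varepsilon\cos30t)uv,\\
v_t=d_2(t)\Delta v+uv-v^2,
\end{cases}
\qquad\omega=\frac\pi{15}.
\]
For small $\varepsilon$, the kinetics have an exponentially stable periodic solution close to $(2,2)$. At $\varepsilon=0$ we have $a=1$, $b=c=2$ and $e=-2$, so
\[
L=4\omega^2<0.18,\qquad\ee^H=\ee^\omega<1.24 .
\]
Hence $L<\min\{1,\ee^{-H}\}$ for all small $\varepsilon$. By Corollary~\ref{cor:exact}, the criterion in fixed frames is necessary and sufficient for every $\omega$-periodic $D$, and the whole unstable set is empty or a single interval.

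For $d_1=1$ and $d_2=20+18\cos30t$, it was shown in \cite{LZ} that $\alpha=3/10$ is unstable. At $\varepsilon=0$, the inequality in Theorem~\ref{thm:nonres}(iii) reads $20\alpha^2-18\alpha+2<0$, with roots $(9\pm\sqrt{41})/20$. For small $\varepsilon$, the unstable set is therefore one open interval containing $3/10$ and contained in $(0.12,\,0.78)$.

\end{document}
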